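\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,latexsym,amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exotic multi-instantons of arbitrary rank\\ in eight and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the eight-dimensional equations $F\wedge F=\ast(F\wedge F)$ have smooth solutions of topological charge $k$ and holonomy $SO(8n)$ for all $1\le n\le k$. More generally, we associate an exact instanton on $S^{4p}$, $p\ge2$, with every dissipative matrix without real eigenvalues. The previously known multi-instantons correspond to $n=1$.
\end{abstract}

\section{Introduction}

Self-duality of the Yang-Mills field has a conformally invariant analogue in every dimension $4p$. It was introduced by Tchrakian~\cite{tchr80} and reads
\begin{equation}\label{sd}
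F^p=\ast F^p,\qquad F^p=F\wedge\dots\wedge F .
\end{equation}
The solution of unit charge was found in Ref.~\cite{gros84} for $p=2$ and in Ref.~\cite{tchr85} for all $p$. In eight dimensions it appears in the theory of string solitons, of exotic $D$-instantons and of the quantum Hall effect, see Refs.~\cite{duff91,bill09,bern03}.
\par
For $p\ge2$ the system (\ref{sd}) is overdetermined~\cite{tchr91}, and further solutions are scarce. Witten's axially symmetric ansatz~\cite{witt77} was carried over to $4p$ dimensions in Ref.~\cite{chak85}. It leads to a scalar equation, which was solved by Spruck, Tchrakian and Yang~\cite{spru97}, see also Ref.~\cite{sibn03}. This gives $2k$-parameter families of charge $k$, with the gauge group $SO(8)$ when $p=2$. To our knowledge, all finite-action solutions of nonzero charge established so far on $\mathbb{R}^{4p}$ come from these by conformal maps, direct sums and changes of representation. The ADHM scheme of Refs.~\cite{naka16,take17} gave multi-instantons only in the dilute gas approximation. Other exact solutions were proposed in Refs.~\cite{logi20,logi21}, but we show in Section~6 that the two-centre potential of the first work and the radial potential of the second do not satisfy the equations.
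\par
In this paper, we extend the existence theorem of Ref.~\cite{spru97} to gauge groups of arbitrary rank. Call a complex $k\times k$ matrix $B$ \emph{admissible} if $\im B=(B-B^\dagger)/2i$ is nonnegative and $B$ has no real eigenvalues, and let $n$ be the rank of $\im B$. Call $B$ \emph{irreducible} if only scalars commute with both $B$ and $B^\dagger$. We prove the following.

\medskip\noindent
\textbf{Theorem.} {\it Let $p\ge2$. For every admissible $B$ there is a smooth solution $A_B$ of (\ref{sd}) on $S^{4p}=\mathbb{R}^{4p}\cup\{\infty\}$ with the gauge group $U(2^{2p-1}n)$ and the charge
\begin{equation}\label{charge}
\frac{1}{(2p)!\,(2\pi)^{2p}}\int\tr(iF)^{2p}=k .
\end{equation}
If $A_B$ and $A_{B'}$ are gauge equivalent, then $B$ and $B'$ are unitarily conjugate. If $B$ is irreducible, then so is $A_B$. If $p=2$ and $B$ is symmetric and irreducible, then $A_B$ can be chosen real, and its holonomy group is $SO(8n)$.}
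\medskip

For all $1\le n\le k$, this gives inequivalent irreducible instantons labelled by $2nk-n^2+1$ real parameters, and instantons with holonomy $SO(8n)$ labelled by $(n+1)k-n(n-1)/2$ parameters. No smallness or separation of the data is assumed. A reflection gives the anti-self-dual solutions. The solutions keep the axial symmetry and are not obtained in closed form, and we do not claim that $B$ determines the solution uniquely.
\par
Our ansatz is the $4p$-dimensional version of the non-Abelian vortex ansatz of Manton and Sakai~\cite{mant10}. In four dimensions the resulting equations can be solved by the ADHM method~\cite{eto12}. For $p\ge2$ they form a degenerate quasilinear matrix system, akin to the Monge-Amp\`ere vortex equation of Ref.~\cite{ping18}, and do not reduce to a scalar equation. The main new step is an interior estimate that holds for all solutions of this system with a universal constant.

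\section{The self-duality equations}

In this section, we reduce (\ref{sd}) to a system on the hyperbolic plane. We omit wedge signs and put $\kappa=2p-1$.
\par
Let $\Gamma_1,\dots,\Gamma_{4p-1}$ be anticommuting Hermitian matrices with $\Gamma_j^2=1$, acting on a space $S$ of dimension $2^{2p-1}$. The matrices $R_{0j}=-R_{j0}=i\Gamma_j$ and $R_{jl}=\frac12[\Gamma_j,\Gamma_l]$ generate a half-spin representation of $Spin(4p)$. Write $x=x_0$, $y=(x_1^2+\dots+x_{4p-1}^2)^{1/2}$ and $Y=x_j\Gamma_j$. The $Spin(4p)$-invariant form
\begin{equation}
\theta=\frac14R_{\alpha\beta}\,dx_\alpha dx_\beta=\frac i2\,dx\,dY+\frac14\,dYdY
\end{equation}
satisfies $\ast\theta^p=\pm\theta^p$, because the product of all $\Gamma_j$ is a scalar~\cite{tchr85}. Changing the sign of all $\Gamma_j$ if necessary, we assume that $\theta^p$ is self-dual.
\par
The complement of the axis $y=0$ is conformal to $H\times S^{4p-2}$, where $H$ is the half-plane $z=x+iy$ with the metric $|dz|^2/y^2$. Put $\sigma=Y/y$, and let $S_1,S_2$ be its eigenbundles with the eigenvalues $1,-1$. Then $\theta=y^2(\theta_0+\theta_1+\theta_2)$, where
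\begin{equation}
\theta_0=\frac14d\sigma d\sigma,\qquad
\theta_1=\frac{i}{2y}(dx-i\sigma dy)d\sigma,\qquad
\theta_2=\frac{i\sigma}{2y^2}dxdy .
\end{equation}
These forms commute, $\theta_1^2=4\theta_0\theta_2$, and $\theta_1\theta_2=\theta_2^2=0$. Hence the self-duality of $\theta^p$ means that
\begin{equation}\label{star}
\ast\theta_0^p=p\kappa\,\theta_2\theta_0^{p-1},\qquad
\ast(\theta_1\theta_0^{p-1})=\theta_1\theta_0^{p-1}.
\end{equation}
\par
Let $E_1,E_2$ be two copies of the holomorphic bundle $H\times\mathbb{C}^n$ with Hermitian metrics $h_1,h_2$ and Chern connection $D$. Let $\phi:E_1\to E_2$ be holomorphic, with the adjoint $\phi^*=h_1^{-1}\phi^\dagger h_2$. We denote by $\partial,\bar\partial$ the components of $D$ along the unit form $i\,dz/y$ and its conjugate. On tensors they include the Levi-Civita connection, and $\Delta=2(\partial\bar\partial+\bar\partial\partial)$ is the Laplacian. Put
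\begin{gather}
\psi=\partial\phi,\qquad w_1=1-\phi^*\phi,\qquad w_2=1-\phi\phi^*,\notag\\
f_1=4y^2\partial_{\bar z}(h_1^{-1}\partial_zh_1),\qquad
f_2=-4y^2\partial_{\bar z}(h_2^{-1}\partial_zh_2).
\end{gather}
On $E_1\oplus E_2$ we have the Hermitian operators $\Phi=\phi+\phi^*$, $\Psi=\psi+\psi^*$, $w=w_1\oplus w_2=1-\Phi^2$ and $f=f_1\oplus f_2$.
\par
Our ansatz is the unitary connection
\begin{equation}\label{ansatz}
D+\frac12(1-\Phi)\otimes\sigma d\sigma
\end{equation}
on $(E_1\oplus E_2)\otimes S$, restricted to $E=E_1\otimes S_1\oplus E_2\otimes S_2$. This subbundle is invariant, since $d+\frac12\sigma d\sigma$ preserves $S_1$ and $S_2$, while $\sigma d\sigma$ interchanges them. The field strength on $E$ is
\begin{equation}\label{F}
F=w\otimes\theta_0+\Psi\otimes\theta_1+f\otimes\theta_2 .
\end{equation}
Its powers are
\begin{gather}
F^j=w^j\otimes\theta_0^j+\sum_{a+b=j-1}w^a\Psi w^b\otimes\theta_1\theta_0^{j-1}+P_j\otimes\theta_2\theta_0^{j-1},\label{Fj}\\
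P_j=\sum_{a+b=j-1}w^afw^b+4\sum_{a+b+c=j-2}w^a\Psi w^b\Psi w^c .\notag
\end{gather}
Comparing with (\ref{star}), we see that (\ref{sd}) holds if
\begin{equation}\label{vortex}
P_p=p\tau w^p
\end{equation}
with $\tau=\kappa$. In eight dimensions this is the matrix equation
\begin{equation}\label{eight}
fw+wf+4\Psi^2=6w^2 .
\end{equation}
We regard (\ref{vortex}) as a system for $h=(h_1,h_2)$ with a given $\phi$. For $n=1$ and $h_1h_2=1$, it becomes the scalar equation of Refs.~\cite{chak85,spru97}.

\section{A priori estimates}

In this section, $h$ is any smooth solution of (\ref{vortex}) in a domain of $H$ with $w>0$ and a constant $\tau\in[0,\kappa]$. Norms of matrices are Hilbert-Schmidt norms, and the constants $C$ depend only on $n$ and $p$.
\par
We start with some identities. The definitions give $w_2\phi=\phi w_1$, $\partial w_1=-\phi^*\psi$, $\partial w_2=-\psi\phi^*$ and $4\bar\partial\psi=-f_2\phi-\phi f_1$. For $\chi_j=j^{-1}\sum_{a+b=j-1}w_2^a\psi w_1^b$, the Leibniz rule then yields
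\begin{equation}\label{leib}
\partial w_1^j=-j\phi^*\chi_j,\qquad \partial w_2^j=-j\chi_j\phi^*,\qquad
4j\,\bar\partial\chi_j=-\phi P_j-P_j\phi .
\end{equation}
Let $q_j=j^{-1}\tr P_j=\tr(w^{j-1}f)+2\sum_{a+b=j-2}\tr(w^a\Psi w^b\Psi)$. Then
\begin{equation}\label{qj}
\Delta\tr w_1^j=\tr\big((1-w)P_j\big)-4j\tr(\psi^*\chi_j)=j(q_j-q_{j+1}).
\end{equation}
Since $q_1=\Delta\ln(\det h_1/\det h_2)$, it follows that
\begin{equation}\label{V}
\Delta V=q_p=\tau\tr w^p,\qquad V=\ln\frac{\det h_1}{\det h_2}-\sum_{j=1}^{p-1}\frac{\tr w_1^j}{j}.
\end{equation}
Expanding $\ln\det(1-w_1)$, we also get, away from the zeros of $\det\phi$,
\begin{equation}\label{V2}
V=\ln|\det\phi|^2+\sum_{j\ge p}\frac{\tr w_1^j}{j}.
\end{equation}
Now write $u=w^p=u_1\oplus u_2$ and $\chi=\chi_p$. By (\ref{vortex}) and (\ref{leib}),
\begin{equation}\label{u}
\bar\partial\chi=-\frac\tau2\phi u_1,\qquad
4\bar\partial\partial u=2p\tau(1-w)u-4p(\psi^*\chi\oplus\chi\psi^*).
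\end{equation}
The Hermitian part of the last expression is $\Delta u$.
\par
Next we solve (\ref{vortex}) for $f$. Choose orthonormal eigenbases of $w_1$ and $w_2$, and denote the eigenvalues of $w$ by $\lambda_a\in(0,1]$. If $s_j$ is the complete symmetric polynomial of degree $j$, then
\begin{equation}\label{N}
f=\tau w-N,\qquad
N_{ab}=4\sum_c\frac{s_{p-2}(\lambda_a,\lambda_b,\lambda_c)}{s_{p-1}(\lambda_a,\lambda_b)}\Psi_{ac}\Psi_{cb}.
\end{equation}
Equivalently, $(w+2t\Psi-t^2N)^p=u+2pt(\chi+\chi^*)+O(t^3)$. Thus $-2N$ is a second derivative of the matrix function $u^{1/p}$. This function is operator concave~\cite[Ch.~V]{bhat97}, so $N\ge0$ and
\begin{equation}\label{fle}
f\le\tau w .
\end{equation}
\par
The quantity that we shall estimate is
\begin{equation}
\mu=u_2^{-1/2}\chi u_1^{-1/2}.
\end{equation}
Put $m_{ab}=\max(\lambda_a,\lambda_b)$ and $\epsilon_{ab}=(\lambda_a\lambda_b)^{p/2}m_{ab}^{1-p}$. We have
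\begin{equation}\label{entries}
|\Psi_{ab}|\le C\epsilon_{ab}|\mu|,\qquad |N_{ab}|\le C\epsilon_{ab}|\mu|^2 .
\end{equation}
The first inequality follows from $p\chi_{ab}=s_{p-1}(\lambda_a,\lambda_b)\psi_{ab}$. For the second, let $m=\max(\lambda_a,\lambda_b,\lambda_c)$. The term with index $c$ in (\ref{N}) is at most $C\epsilon_{ab}|\mu|^2m^{p-2}\lambda_c^p(m_{ac}m_{cb})^{1-p}$, and $m_{ac}m_{cb}\ge m\lambda_c$. Since $\epsilon_{ab}(\lambda_a/\lambda_b)^{p/2}\le1$, we obtain
\begin{equation}\label{conj}
|u^{\pm1/2}\Psi u^{\mp1/2}|\le C|\mu|,\qquad |u^{\pm1/2}fu^{\mp1/2}|\le C(1+|\mu|^2).
\end{equation}
\par
We first bound $\mu$ in the mean. Let $L=\ln\det u$ and $G=|u^{-1/2}(Du)u^{-1/2}|^2$, so that $G\ge|dL|^2/2n$. From (\ref{leib}) and (\ref{u}), we find
\begin{gather}
G=4p^2\sum(2-\lambda_a-\lambda_b)|\mu_{ab}|^2,\notag\\
\Delta L=2p\tau\tr(1-w)-4p^2\sum\frac{\lambda_a^p+\lambda_b^p}{s_{p-1}(\lambda_a,\lambda_b)}|\mu_{ab}|^2-G .
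\end{gather}
In particular, $\Delta L+|dL|^2/2n\le4np\kappa$, that is,
\begin{equation}\label{super}
\Delta e^{L/2n}\le2p\kappa\,e^{L/2n}.
\end{equation}
The fraction in the formula for $\Delta L$ is at least $m_{ab}/p$, while $G/2\ge4p\sum(1-m_{ab})|\mu_{ab}|^2$. Therefore
\begin{equation}
\Delta L+\frac{|dL|^2}{4n}+4p|\mu|^2\le4np\kappa .
\end{equation}
Multiplying by $\eta^2$, where $\eta$ has compact support, and integrating by parts, we eliminate $L$:
\begin{equation}
p\int\eta^2|\mu|^2\le n\int\big(|d\eta|^2+p\kappa\eta^2\big).
\end{equation}
Suppose that the domain contains the disc of radius $1$ about a given point. Take for $\eta$ the logarithmic cutoff between the radii $r$ and $\sqrt r$. For the disc $\Omega_r$ of small radius $r$, this gives
\begin{equation}\label{small}
\int_{\Omega_r}(1+|\mu|^2)\le\frac{C}{|\ln r|}.
\end{equation}
\par
To pass to a pointwise bound, note that $|\mu|$ is the norm of $\chi$ in the metrics $h_1u_1$ and $h_2u_2^{-1}$. Let $\tilde\partial$ refer to their Chern connections. The curvatures $4[\bar\partial,\tilde\partial]$ on $E_1$ and $E_2$ are
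\[
f_1+4\bar\partial(u_1^{-1}\partial u_1),\qquad -f_2-4\bar\partial\big((\partial u_2)u_2^{-1}\big).
\]
By (\ref{leib}), (\ref{u}) and (\ref{conj}), their norms in the new metrics are at most $C(1+|\mu|^2)$. Moreover,
\[
\tilde\partial\bar\partial\chi=-\frac\tau2\big(\psi u_1+p\chi(1-w_1)\big)
\]
has the new norm at most $C|\mu|$. The new Laplacian of $\chi$ is $4\tilde\partial\bar\partial\chi+2[\bar\partial,\tilde\partial]\chi$. Hence $e=1+|\mu|^2$ satisfies $\Delta e\ge-Ce^2$.
\par
We now use the Heinz inequality~\cite[Lemma~4.3.2]{mcdu04}: if $e\ge0$ and $\Delta e\ge-Ce^2$ on a Euclidean disc of radius $r$, and $\int e<\pi/8C$, then $e\le8(\pi r^2)^{-1}\int e$ at the centre. By (\ref{small}), it applies in a conformal coordinate with a radius depending only on $n$ and $p$. Thus $|\mu|\le C$. Finally, $\epsilon_{ab}\le\min(\lambda_a,\lambda_b)$ because $p\ge2$, and $\Phi$ commutes with $w$. So (\ref{entries}) gives, for every vector $\xi$,
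\begin{equation}\label{main}
|\Psi\xi|+|f\xi|+|(Dw)\xi|\le C|w\xi|,\qquad |dL|\le C
\end{equation}
at all points at distance at least $1$ from the boundary of the domain. The constant does not depend on $\phi$ or on the smallest eigenvalue of $w$.

\section{Vortices on the hyperbolic plane}

In this section, we solve (\ref{vortex}) on all of $H$. From now on the constants may depend on $B$.
\par
Write $B=T+i\Lambda^\dagger\Lambda$, where $T$ is Hermitian and $\Lambda$ is an $n\times k$ matrix of rank $n$. The absence of real eigenvalues means that $\Lambda$ annihilates no eigenvector of $T$. We take for $\phi$ the Liv\v{s}ic characteristic function of $B$ (see Ref.~\cite{brod71}),
\begin{equation}
\phi=(1+iM)(1-iM)^{-1},\qquad M(z)=\Lambda(T-z)^{-1}\Lambda^\dagger .
\end{equation}
Since $\im M>0$ on $H$, we have $\phi^\dagger\phi<1$ there. The function $\phi$ is rational and unitary on the real line, and
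\begin{equation}
\phi(\infty)=1,\qquad \det\phi=\det(B-z)/\det(B^\dagger-z).
\end{equation}
Thus $\det\phi$ is a Blaschke product with $k$ zeros in $H$. We measure the approach to the ideal boundary of $H$ by the function $\rho=2y/(1+|z|^2)$, which satisfies
\begin{equation}\label{rho}
\Delta\rho^s=s(s-1)\rho^s-s(s+1)\rho^{s+2}.
\end{equation}
\par
As in the theory of Hermitian Yang-Mills metrics~\cite{dona92}, we begin with a Dirichlet problem. Let $\Omega$ be a closed geodesic disc about $z=i$. For $t\in[0,1]$, consider (\ref{vortex}) on $\Omega$ with $t\phi$ in place of $\phi$ and with $\tau=t\kappa$. We require $w>0$ on $\Omega$ and $h_1=h_2=1$ on $\partial\Omega$.
\par
Given a solution, let $-\Delta U=\kappa\tr w$ with $U=0$ on $\partial\Omega$. A nonvanishing holomorphic section $\xi$ of a Hermitian bundle satisfies $\Delta\ln|\xi|^2\ge\langle4[\bar\partial,\partial]\xi,\xi\rangle/|\xi|^2$. Applying this to the constant sections of $E_2$ and $E_1^*$ and using (\ref{fle}), we get $h_2\le e^U$ and $h_1^{-1}\le e^U$. Further, $V\le0$, because $V$ is subharmonic and nonpositive on $\partial\Omega$. Thus the eigenvalues of $\ln h_1$ and $-\ln h_2$ are at least $-U$, and their sum is at most $p\tr w$. Therefore
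\begin{equation}\label{C0}
|\ln h_1|+|\ln h_2|\le C(U+\tr w).
\end{equation}
For fixed $\Omega$, this bounds $h^{\pm1}$ uniformly in $t$. The operator $w^{-1}$ is bounded too. This is clear on $\partial\Omega$, and follows inside from (\ref{super}) by comparison with a positive solution of $\Delta g=2p\kappa g$.
\par
Let us show that $dh$ is also bounded. By (\ref{N}), the system has the form
\begin{equation}\label{quasi}
\Delta h=Q_t(z,h,dh),\qquad |Q_t|\le C(1+|dh|^2),
\end{equation}
where $\Delta$ acts on the matrix entries and $Q_t$ is smooth. If $\max|dh|\to\infty$ along a sequence of solutions, we rescale about the maximum points so that the maximum becomes $1$. By the $W^{2,q}$ estimates, a subsequence converges locally in $C^1$, up to the boundary if there is one. The limit is a nonconstant solution on a flat plane or half-plane, with $\tau=0$, a constant $\phi$ such that $\phi^\dagger\phi<1$, and bounded $h^{\pm1}$ and $w^{-1}$. The relations (\ref{V}) and (\ref{fle}) still hold for it, since they do not involve the curvature of $H$.
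\par
In the limit, $\xi^\dagger h_2\xi$ and $\xi^\dagger h_1^{-1}\xi$ are bounded subharmonic functions for all constant $\xi$. On the plane they must be constant, which is a contradiction. On the half-plane we get $h_2\le1\le h_1$. Also, the bounded harmonic function $V$ equals its boundary value, which is its value at $h=(1,1)$. But along the segment from $(1,1)$ to $(h_1,h_2)$ we have $w>0$ and
\[
\dot V=\tr(w_1^{p-1}h_1^{-1}\dot h_1)-\tr(w_2^{p-1}h_2^{-1}\dot h_2)>0,
\]
unless the segment is a point. So $h=(1,1)$, which is again a contradiction.
\par
Thus the fixed points of the compact maps $h\mapsto1+\Delta^{-1}Q_t(z,h,dh)$ stay in a bounded subset of $C^1(\Omega)$ on which $h$ and $w$ are uniformly positive. For $t=0$, the argument used on the half-plane shows that $h=(1,1)$ is the only fixed point. Its index is $1$, since $Q_0$ is quadratic in $dh$. By the homotopy invariance of the Leray-Schauder degree, there is a solution for $t=1$. It is smooth by elliptic regularity.
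\par
Now let $\Omega$ exhaust $H$. From $V\le0$ and (\ref{V2}), we get $\tr u_1\le-p\ln|\det\phi|^2$. The right-hand side is $O(\rho)$ near the ideal boundary, and $w_1,w_2$ have the same spectrum. Hence $\tr w\le C\rho^{1/p}$. By (\ref{rho}) with $s=1/p<1$, also $U\le C\rho^{1/p}$. So
\begin{equation}\label{unif}
\tr w+|\ln h_1|+|\ln h_2|\le C\rho^{1/p}
\end{equation}
independently of $\Omega$. By (\ref{main}), the curvatures are locally uniformly bounded. In a radial unitary gauge we therefore have $h_j=g_j^\dagger g_j$ with $g_j$ and $\partial_{\bar z}g_j$ locally bounded. This bounds $h$ in $W^{1,q}_{loc}$ for all $q<\infty$, and then in $W^{2,q}_{loc}$ by the definition of $f$. A subsequence converges in $C^1_{loc}$ to metrics on $H$ that satisfy (\ref{unif}).
\par
We must check that $w$ does not degenerate in the limit. For this we use the following remark.

\medskip\noindent
$(\ast)$ {\it If a $C^1$ metric $h$ on a trivial holomorphic bundle over $H$ tends to $1$ as $\rho\to0$, then every parallel section $\xi$ is a constant vector.}
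\medskip

\noindent
Indeed, $\xi$ is bounded and holomorphic, and $h\xi$ is antiholomorphic. Their difference is harmonic and tends to zero at the boundary, so they coincide and are constant.
\par
Suppose that $\det w(i)\to0$ along a subsequence. Choose unit vectors $\xi\in E_1$ at $z=i$ with $w\xi\to0$, and extend them by parallel transport along rays. By (\ref{main}) and Gronwall's inequality, $w\xi$, $\psi\xi$ and $f\xi$ tend to zero locally uniformly. So does $D\xi$, which is a radial integral of the curvature applied to $\xi$. In the limit we obtain $\xi\ne0$ such that both $\xi$ and $\phi\xi$ are parallel. They are constant by $(\ast)$, so $\phi(z)\xi=\phi(\infty)\xi=\xi$. This contradicts $\phi^\dagger\phi<1$. Thus $L(i)$ stays bounded. Since $|dL|\le C$, the limit has $w>0$ everywhere and is a smooth solution of (\ref{vortex}) with $\tau=\kappa$.
\par
It remains to find the exact rate of decay. By (\ref{u}) and (\ref{main}),
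\begin{equation}\label{lin}
\Delta u=2p\kappa u+O(|w|^{p+1}),
\end{equation}
and so $\Delta\tr u\ge(2p\kappa-C\rho^{1/p})\tr u$. For small $\rho$, the formula (\ref{rho}) shows that $\rho^{2p}-\rho^{2p+1/(2p)}$ satisfies the opposite inequality. As $\tr u\to0$ at the boundary, the maximum principle gives $\tr u\le C\rho^{2p}$. In the same way, comparing (\ref{super}) with the subsolution $\rho^{2p}+\rho^{2p+1}$, we get $(\det u)^{1/2n}\ge c\rho^{2p}$ with $c>0$. Thus all eigenvalues of $w$ decay at the same rate,
\begin{equation}\label{decay}
c\rho^2\le w\le C\rho^2 .
\end{equation}

\section{Instantons in $4p$ dimensions}

We denote by $A_B$ the connection (\ref{ansatz}) built from this solution. In this section, we extend it across the axis and show how it determines $B$. The inversion $z\mapsto-1/z$ is induced by a conformal map of $S^{4p}$ and preserves the form of the ansatz. So it suffices to work near a finite point $o$ of the axis. Here $\rho$ is comparable to $y$, and we measure forms in the Euclidean metric.
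\par
We need a simple case of Uhlenbeck's gauge fixing~\cite{uhle82}. Let a potential $A$ on a ball in $\mathbb{R}^d$, $d\ge3$, be smooth off a line, and let $A$ and $F$ be bounded. Then $dA=F-AA$ in the sense of distributions on the whole ball. After a dilation $A$ is small. The implicit function theorem, applied to the map $\zeta\mapsto d^*(e^{-\zeta}Ae^\zeta+e^{-\zeta}de^\zeta)$ from $W_0^{1,q}$ to $W^{-1,q}$ with $q>2d$, gives a continuous gauge transformation after which $A\in L^q$ and $d^*A=0$. Then $dA\in L^{q/2}$, so $A$ is locally in $W^{1,q/2}$ and is continuous. Consequently $A\in W^{1,q}_{loc}$ for every finite $q$. We call this the Coulomb gauge.
\par
By (\ref{main}) and (\ref{decay}), the Euclidean curvature of $E_1$ is bounded. We fix a radial gauge on a half-disc about $o$, centred at an interior point, so that the potential of $E_1$ is bounded. The operator $Z=u_1/y^{2p}$ satisfies $c\le Z\le C$ and $|DZ|\le C/y$, and (\ref{lin}) becomes
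\begin{equation}
D_x^2Z+D_y^2Z+\frac{4p}{y}D_yZ=O(1).
\end{equation}
On the left stands the covariant Laplacian of $\mathbb{R}\times\mathbb{R}^{4p+1}$, with $y$ as the radius in the second factor. In this space $Z\in W^{1,2}$, and the equation holds weakly across $y=0$. In the Coulomb gauge, the ordinary Laplacian of $Z$ is $O(1+|dZ|)$. Iterating the $L^q$ estimates, we get $Z\in W^{2,q}_{loc}$ for all finite $q$. Thus $DZ$ is bounded, and $W=w_1/y^2=Z^{1/p}$ is positive and Lipschitz up to $y=0$ in the radial gauge.
\par
Near $o$ we identify $E_2$ with $E_1$ by the unitary map $v=\phi(1-w_1)^{-1/2}$. Then $E=E_1\otimes S$, and the potential of (\ref{ansatz}) differs from that of $E_1$ by
\[
v^{-1}Dv\otimes\frac{1-\sigma}{2}+\frac12\big(1-\sqrt{1-w_1}\big)\otimes\sigma d\sigma=O(y).
\]
Since $\partial y^2=-y^2$, the equality $\partial w_1=-\phi^*\psi$ gives $\psi=w_1+O(y^3)$. If $\psi=w_1=w_2$, then the solution of (\ref{vortex}) is $f=w$. The function $N$ is smooth and homogeneous of degree one in $(w,\Psi)$, so (\ref{decay}) implies $f=w+O(y^3)$. Substituting in (\ref{F}), we obtain
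\begin{equation}\label{axis}
F=W\otimes\theta+O(y).
\end{equation}
Hence $A_B$ has a Coulomb gauge near $o$ in which $F$ is continuous and $F(o)=W(o)\otimes\theta$.
\par
We claim that the linearization of the system $d^*A=0$, $(1-\ast)F^p=0$ has an injective symbol at $o$. By the invariance of $\theta$, it is enough to consider the covector $dx$. An element $a$ of the kernel has no $dx$ component. Split $a$ into blocks corresponding to pairs of eigenvectors of $W(o)$, with eigenvalues $\lambda,\lambda'>0$. A self-dual form divisible by $dx$ is zero, so each block satisfies
\begin{equation}\label{symbol}
\sum_{j=0}^{p-1}\lambda^j\lambda'^{\,p-1-j}(dY)^{2j}\,a\,(dY)^{2p-2-2j}=0 .
\end{equation}
Write $a=\sum_l\Gamma_lb_l\,dx_l$. Take the component of (\ref{symbol}) along a set $I$ of $2p-1$ indices, and cancel the factor $\prod_{l\in I}\Gamma_l$ on the left. The resulting equations split over the joint eigenspaces of the commuting involutions $b\mapsto\Gamma_jb\Gamma_j$. On the eigenspace with signs $\varepsilon_j$, they read $\sum_{l\in I}c_{I,l}b_l=0$ with numerical coefficients. If the signs are constant on $I\setminus\{l\}$, then
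\[
c_{I,l}=(2p-2)!\sum_j\lambda^j\lambda'^{\,p-1-j}>0 .
\]
Among the $4p-1$ indices there is a set $I_0$ of $2p$ indices with the same sign. The equations with $I\subset I_0$ give $b_l=0$ for $l\in I_0$. For any other $l$, we take $I\subset I_0\cup\{l\}$ containing $l$ and again get $b_l=0$. This proves the claim.
\par
The difference quotients of $A$ satisfy a linear first-order system whose leading coefficients, on a small ball, are uniformly close to those just considered. The elliptic $L^q$ estimate gives $A\in W^{2,q}_{loc}$, and the Schauder estimates then give $A\in C^\infty$. A transition function between two such gauges satisfies $dg=gA'-Ag$ and so extends smoothly across the axis. Thus $A_B$ is a smooth solution of (\ref{sd}) on a bundle of rank $2^{2p-1}n$ over $S^{4p}$.
\par
Now let $g$ be a unitary gauge transformation taking $A_B$ to $A_{B'}$. By (\ref{F}), it intertwines $w\otimes\Gamma_j\Gamma_l$ and $w'\otimes\Gamma_j\Gamma_l$ for orthogonal directions $j,l$ tangent to $S^{4p-2}$. Taking squares and using $w,w'>0$, we see that it intertwines $w$ with $w'$, and hence commutes with $\Gamma_j\Gamma_l$. The $so(4p-2)$-modules $S_1$ and $S_2$ are irreducible and inequivalent, so $g=g_1\otimes1\oplus g_2\otimes1$. The condition that $g$ intertwines the connections says that $g_1,g_2$ depend only on $z$, are parallel, and satisfy $g_2\phi=\phi'g_1$. By $(\ast)$ they are constant unitary matrices, and they are equal since $\phi(\infty)=\phi'(\infty)=1$. Hence $g_1M=M'g_1$, that is,
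\[
g_1\Lambda T^j\Lambda^\dagger=\Lambda'T'^j\Lambda'^\dagger g_1,\qquad j\ge0 .
\]
The vectors $T^j\Lambda^\dagger\xi$ span $\mathbb{C}^k$, because $\Lambda$ annihilates no eigenvector of $T$. So the rule $T^j\Lambda^\dagger\xi\mapsto T'^j\Lambda'^\dagger g_1\xi$ defines a unitary matrix, and it conjugates $B$ into $B'$. If $g$ is an automorphism of $A_B$ and $B$ is irreducible, this matrix is a scalar, and then so is $g$. Thus $A_B$ is irreducible.
\par
To count the solutions, take $T$ diagonal with strictly increasing entries, and let $\im B$ be any nonnegative matrix of rank $n$ whose first row is positive. Such matrices $B$ are admissible, irreducible and pairwise not unitarily conjugate. They depend on $k+(2nk-n^2)-(k-1)=2nk-n^2+1$ real parameters. The symmetric ones, for which $\im B$ is real, depend on $(n+1)k-n(n-1)/2$ parameters.

\section{Instantons in eight dimensions}

In this section, $p=2$. We choose the matrices $i\Gamma_j$ real, so that the $R_{\alpha\beta}$ span $so(8)\subset M_8(\mathbb{R})$.
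\par
Let $B$ be symmetric. Then $T$ is real, $\Lambda$ can be taken real, and $\phi^t=\phi$. As in four dimensions~\cite{mant10}, passing to the dual bundles interchanges the two blocks of (\ref{vortex}). We may therefore impose $h_1=\bar h_2^{-1}$ and apply the degree argument of Section~4 to the equation for $h_2$ alone. All the estimates are unchanged. For the resulting solution, the antilinear involution $(\xi_1,\xi_2)\mapsto(\overline{h_2\xi_2},\overline{h_1\xi_1})$ is parallel and commutes with $\Phi$. Complex conjugation of $S=\mathbb{C}^8$ interchanges $S_1,S_2$ and fixes $\sigma d\sigma$. The tensor product of these two involutions is a parallel real structure on $E$. Thus $A_B$ is an $SO(8n)$ connection.
\par
Suppose that $B$ is also irreducible, and let $\mathfrak{h}$ be the holonomy algebra at $o$. By (\ref{axis}) it contains $W\otimes so(8)$. Taking commutators, we get $W^j\otimes so(8)$ for all $j\ge1$, and hence $1\otimes so(8)$, since $W>0$. So the real fibre is $\mathbb{R}^n\otimes\mathbb{R}^8$, and as an $so(8)$-module
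\begin{equation}
\mathfrak{h}=\mathfrak{a}\otimes1\ \oplus\ \mathfrak{b}\otimes so(8)\ \oplus\ \mathfrak{c}\otimes\mathfrak{s}.
\end{equation}
Here $\mathfrak{s}$ is the space of traceless symmetric $8\times8$ matrices, $\mathfrak{b}$ consists of symmetric $n\times n$ matrices, and $\mathfrak{a},\mathfrak{c}$ of antisymmetric ones. The space $\mathcal{A}=\mathfrak{b}+\mathfrak{c}$ is the set of $(1,3)$ blocks of the elements of $\mathfrak{h}$. If $e_{jl}$ are the matrix units, the commutator of $a\otimes(e_{12}\pm e_{21})$ and $b\otimes(e_{23}\pm e_{32})$ has the $(1,3)$ block $ab$. Thus $\mathcal{A}$ is an associative algebra with unit. Also $[\mathfrak{a},\mathcal{A}]\subset\mathcal{A}$. Hence $\mathcal{A}\otimes M_8(\mathbb{C})$ is invariant under the holonomy and extends to a parallel bundle of algebras $\mathcal{B}\subset\mathrm{End}\,E$.
\par
Consider a half-plane on which $\sigma$ is constant, say $\sigma=\Gamma_7$. The operators $1\otimes\Gamma_j\Gamma_l$ with $j,l\le6$ are parallel along it and lie in $\mathcal{B}$ at $o$. So they lie in $\mathcal{B}$ on the whole half-plane, and so does $1\otimes\sigma$. The curvature components $w\otimes\Gamma_j\Gamma_l$ and $i\Psi\otimes\Gamma_j$ are multiples of commutators of these operators with curvature components, and therefore lie in $\mathcal{B}$. Then $w,\Psi^2\in\mathcal{B}$, and (\ref{eight}) gives $f\in\mathcal{B}$. Thus $F$ takes values in $\mathcal{B}$ everywhere, and $\mathfrak{h}\subset\mathcal{B}$ by the Ambrose-Singer theorem. Since $A_B$ is irreducible, Burnside's theorem gives $\mathcal{A}=M_n(\mathbb{R})$. Finally, $\mathfrak{a}\supset[\mathfrak{b},\mathfrak{b}]=so(n)$. Thus $\mathfrak{h}=so(8n)$, and the holonomy group is $SO(8n)$.
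\par
Let us compare this with the 't~Hooft ansatz $A_\alpha=\frac12R_{\alpha\beta}\partial_\beta\varphi$ used, in other conventions, in Refs.~\cite{naka16,logi20,logi21}. Choose axes in which the matrix $\partial_\alpha\partial_\beta\varphi-\partial_\alpha\varphi\partial_\beta\varphi+\frac12|d\varphi|^2\delta_{\alpha\beta}$ is diagonal at a given point, with eigenvalues $\nu_\alpha$. Then $F_{\alpha\beta}=-\frac12(\nu_\alpha+\nu_\beta)R_{\alpha\beta}$. So $F\wedge F=\pm\ast(F\wedge F)$ says that the second elementary symmetric functions of complementary quadruples of eigenvalues agree up to the sign $\pm$. For the eigenvalues $\nu+s,\nu+t,\nu,\dots,\nu$, this means
\begin{equation}\label{hooft}
6\nu^2+3\nu(s+t)+st=\pm6\nu^2,\qquad 6\nu^2+3\nu s=\pm(6\nu^2+3\nu t).
\end{equation}
The function $\varphi=\frac13\ln(c_1+c_2/r^6)$ of Ref.~\cite{logi21}, where $r$ is the radius in $\mathbb{R}^8$ and $c_1c_2\ne0$, has $t=0$ and $s=-8\nu\ne0$. It violates (\ref{hooft}) for both signs.
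\par
Further, (\ref{hooft}) implies $st(s-t)=0$. Take the two-centre function $e^\varphi=1+m_1+m_2$, where $m_j=\lambda_j^2/r_j^2$ and $r_j$ is the distance to the $j$th centre, and put $\xi_j=d\ln r_j$. Then $s$ and $t$ are the two largest eigenvalues of the quadratic form
\[
8e^{-\varphi}(m_1\xi_1^2+m_2\xi_2^2)-8e^{-2\varphi}(m_1\xi_1+m_2\xi_2)^2 .
\]
This form is nonnegative, of rank two off the line through the centres and of rank one on it. Near that line $st(s-t)\ne0$, so this potential is not a solution either.

\section{The quartic action and the topological charge}

It remains to prove (\ref{charge}). We again take any $p\ge2$. Let $\mathrm{vol}$ be the volume form of $H\times S^{4p-2}$. The form $(i\theta)^p$ is Hermitian and self-dual, which fixes the sign in the identity
\[
(i\theta/y^2)^{2p}=2p(4p-1)\,i^{2p}\theta_2\theta_0^{2p-1}=4^{-2p}(4p)!\,\mathrm{vol}.
\]
For $j=2p$ only the last term of (\ref{Fj}) survives. Since $S_1$ and $S_2$ have rank $2^{2p-2}$, we get
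\begin{equation}
\tr(iF)^{2p}=4^{-p}p\,(4p-2)!\,q_{2p}\,\mathrm{vol}.
\end{equation}
By (\ref{main}) and (\ref{decay}), the hyperbolic gradients of $\tr w_1^j$ and of the series in (\ref{V2}) are $O(\rho^2)$ near the boundary, while the circles $\rho=\mathrm{const}$ have length $O(1/\rho)$. These functions have no flux at infinity, and the flux of $\ln|\det\phi|^2$ is $4\pi k$. Hence (\ref{qj}), (\ref{V}) and (\ref{V2}) give
\begin{equation}
\int_Hq_{2p}=\int_Hq_p=\int_H\Delta V=4\pi k .
\end{equation}
The volume of $S^{4p-2}$ is $2(4\pi)^{2p-1}(2p-1)!/(4p-2)!$, and (\ref{charge}) follows. This completes the proof of the theorem.
\par
In particular, the eight-dimensional solutions have the action
\begin{equation}
\int_{\mathbb{R}^8}\tr\big(F^2\wedge\ast F^2\big)=384\pi^4k,
\end{equation}
which is the absolute minimum at charge $k$. Thus, for every $n\le k$, this minimum is attained by smooth fields whose gauge group $SO(8n)$ cannot be reduced to any proper subgroup.

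\end{document}
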